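\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\NN}{\mathbb N_0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\ls}{\langle}
\newcommand{\rs}{\rangle}
\newcommand{\bg}{\bar\gamma}

\title{Hydrodynamic limit of multi-species zero range processes without product equilibria, and a derivation of a Patlak--Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero range process with several species has product equilibrium states only if its jump rates satisfy a compatibility relation. We treat a large class of processes that violate it. The jump rate of each species is uniformly increasing and Lipschitz in its own occupation number, and may depend on the species that precede it in some order, with no smallness condition. We prove that there is exactly one equilibrium state of each density, and we establish the hydrodynamic limit for all times, in every dimension and for square integrable profiles. If births and deaths couple all the species, every limit point solves the corresponding reaction--cross-diffusion system. As the main application, we derive the fully parabolic Patlak--Keller--Segel system with local sensing from a lattice model with on-site interactions and finite densities of cells and molecules. The macroscopic motility is given by a variational formula and differs from its mean-field value.
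\end{abstract}

\section{Introduction}

This article concerns the hydrodynamic limit of zero range processes (ZRPs) with several species whose equilibrium states are not known explicitly. For one species, the equilibrium states are product measures, and the entropy methods rest on this fact~\cite{KL}. For two species with jump rates $g_1,g_2$, Gro\ss kinsky and Spohn~\cite{GS} showed that such measures exist precisely when
\begin{equation}\label{compat}
g_1(k)\,g_2(k-e_1)=g_1(k-e_2)\,g_2(k)\qquad\text{for all }k_1,k_2\ge1 .
\end{equation}
Under~\eqref{compat}, Dirr, Stamatakis and Zimmer~\cite{DSZ} proved the diffusive hydrodynamic limit for as long as the limit equation has a smooth sub-critical solution, and for all times for the species-blind process. The relation~\eqref{compat} is very restrictive. It fails whenever one species affects the other without being affected in return.

Chemotaxis is the standard example of such an influence. Cells react to a chemical which they secrete, and which diffuses regardless of them. The macroscopic description is the Patlak--Keller--Segel (PKS) system~\cite{Pat,KS}. The introduction of~\cite{DSZ} names the full PKS system as one that the available hydrodynamic methods cannot reach. It has been derived from particles with moderate or mean-field interactions~\cite{Ste,FT}, where each particle feels a diverging number of others. Lattice derivations of related cross-diffusion systems similarly use a diverging number of particles per site~\cite{BMM}. With finitely many particles per site, Grosskinsky, Marahrens and Stevens~\cite{GMS} treated cells in a frozen chemical environment. The earlier result closest to ours is due to Tsunoda~\cite{Tsu}. It covers a class of two-species ZRPs outside~\eqref{compat}, in which one species influences the other but not conversely.

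We consider any number of species with \emph{triangular} jump rates, meaning that the rate of species $i$ depends only on the species $1,\dots,i$. The dependence may be strong and nonlinear, and all species move on the same time scale. Births and deaths occur at macroscopic rates and may depend on all species. We classify the equilibrium states and show that the densities follow the system
\begin{equation}\label{HE}
\pd_t\rho=\Delta\Phi(\rho)+F(\rho),\qquad \rho\colon[0,T]\times\TT^d\to\RR_+^n ,
\end{equation}
where $\Phi$ and $F$ are the equilibrium averages of the jump and reaction rates. No regularity of the solution is assumed. After a change of variables, the result also covers biased versions of the species-blind process of~\cite{DSZ}, in which each species influences the other.

For cells of density $u$ and a chemical of density $v$, equation~\eqref{HE} becomes
\begin{equation}\label{PKS}
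\begin{cases}
\pd_tu=\Delta\big(\bg(v)u\big)=\operatorname{div}\big(\bg(v)\nabla u+u\,\bg'(v)\nabla v\big),\\
\pd_tv=D\Delta v+\alpha u-\beta v .
\end{cases}
\end{equation}
This is the fully parabolic PKS system with local sensing, which goes back to~\cite{KS}. We prove convergence to it for all times and in every dimension. To our knowledge, this is the first derivation of a fully parabolic PKS system from a particle system with on-site interactions and finite densities.

There are two obstacles. The first is the absence of a reference measure, which rules out the usual one-block and two-blocks estimates. We replace the one-block estimate by a coupling argument in the tradition of Liggett~\cite{Lig} and Andjel~\cite{And}, applied to one species after another. We replace the two-blocks estimate by comparing the microscopic and macroscopic balances of the $H^{-1}$ norm. The microscopic balance contains an It\^o correction of order one, and an exact identity for equilibrium states (Lemma~\ref{second}) accounts for it. The use of the $H^{-1}$ norm is due to Chang and Yau~\cite{CY}, and Funaki and Spohn~\cite{FuS} combined it with a coupling for interface models. The resulting $L^2$ bound is a microscopic form of the duality estimate of~\cite{PS}; see also~\cite{BMM}.

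The second obstacle is that secretion closes a feedback loop. To prove uniqueness for~\eqref{PKS} we need the implicit coefficient $\bg$ to be locally Lipschitz. This coefficient describes a balanced random walk in a dynamic environment, as in~\cite{DGR}, and here the environment is conservative and mixes slowly. We find a resolvent formula for $\bg$ and obtain the Lipschitz bound by colouring the molecules.

Three cases are not covered: condensing or otherwise degenerate rates, general jump rates that depend on each other cyclically, and the minimal Keller--Segel model, in which cells compare the concentrations at neighbouring sites.

\paragraph{Plan of the paper} Section~\ref{Model} defines the processes and the two main examples. The results are stated in Section~\ref{Results} and proved in Section~\ref{Proofs}.

\section{The particle model}\label{Model}

Fix $d,n\ge1$. A configuration is a map $\eta=(\eta_1,\dots,\eta_n)$ from the discrete torus $\TT_N^d$, $N\ge3$, or from $\ZZ^d$, to $\NN^n$. We put $\MM=(\NN^n)^{\ZZ^d}$ and extend configurations on the torus periodically. Shifts are denoted by $\tau_x$, and $x\sim y$ means that $x$ and $y$ are neighbours. For $k\in\RR^n$ we write $|k|=\sum_i|k_i|$, $k_{<i}=(k_1,\dots,k_{i-1})$ and $k_{\le i}=(k_1,\dots,k_i)$.

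Throughout, the jump rate $g\colon\NN^n\to\RR_+^n$ satisfies, for constants $0<g_*\le g^*<\infty$,
\begin{gather}
g_i(k)\text{ depends only on }k_{\le i},\label{tri}\\
g_i(k)=0\ \text{ if }k_i=0,\qquad g_*\le g_i(k+e_i)-g_i(k)\le g^* .\label{ell}
\end{gather}
In particular $g_*k_i\le g_i(k)\le g^*k_i$. A particle of species $i$ moves from $x$ to each neighbour at rate $g_i(\eta(x))$.

It is useful to let several species share a clock. Fix a map $\kappa$ from $\{1,\dots,n\}$ to itself. A \emph{mark} is a pair $b=(j,s)\in\{1,\dots,n\}\times(0,\infty)$, and $db$ is the product of counting measure and Lebesgue measure. Define $\sigma(k,b)\in\{0,1\}^n$ by $\sigma_i(k,b)=\1\{j=\kappa(i),\ s\le g_i(k)\}$, and set
\begin{equation}\label{gen}
L\varphi(\eta)=\sum_x\sum_{y\sim x}\int\Big\{\varphi\big(\eta+\sigma(\eta(x),b)(\1_y-\1_x)\big)-\varphi(\eta)\Big\}\,db .
\end{equation}
For $\kappa=\mathrm{id}$ this is the usual generator of the symmetric nearest neighbour ZRP with $n$ species. Births and deaths are generated by
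\[
R\varphi(\eta)=\sum_x\sum_i\sum_\pm c_i^\pm(\eta(x))\big\{\varphi(\eta\pm e_i\1_x)-\varphi(\eta)\big\},
\]
where $0\le c_i^\pm(k)\le C(1+|k|)$, and $c_i^-(k)=0$ if $k_i=0$. We write $f=c^+-c^-$ for the net reaction rate. The process $(\eta_t)$ on $\TT_N^d$ has generator $N^2L+R$.

An \emph{equilibrium state} is a translation invariant probability measure $\mu$ on $\MM$ such that $E_\mu|\eta(0)|^2<\infty$ and
\begin{equation}\label{inv}
E_\mu[L\varphi]=0\qquad\text{for all bounded cylinder functions }\varphi .
\end{equation}
By the ergodic theorem, the average $\eta^\ell$ of $\eta$ over $\{-\ell,\dots,\ell\}^d$ converges $\mu$-almost surely and in $L^2$ to a limit $\bar\eta$. We call $\mu$ \emph{pure of density} $\rho$ if $\bar\eta=\rho$ almost surely.

Fix $T>0$. The empirical density and the empirical local law are
\[
\pi^N_t=\frac1{N^d}\sum_{x\in\TT_N^d}\eta_t(x)\,\delta_{x/N},\qquad
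\Xi^N=\int_0^T\frac1{N^d}\sum_{x\in\TT_N^d}\delta_{(t,\,x/N,\,\tau_x\eta_t)}\,dt .
\]
We regard $\pi^N$ as an element of the Skorohod space of paths of measures, and $\Xi^N$ as a measure on $[0,T]\times\TT^d\times\MM$. Spaces of measures carry the weak topology. The initial laws are \emph{associated with} $\rho_0\in L^2(\TT^d;\RR_+^n)$ if, for all $H\in C(\TT^d)$,
\begin{equation}\label{init}
\sup_N\EE\Big[\frac1{N^d}\sum_x|\eta_0(x)|^2\Big]<\infty,\qquad
\lim_{N\to\infty}\EE\Big|\int H\,d\pi_0^N-\int H\rho_0\,dx\Big|^2=0 .
\end{equation}
No local equilibrium is required, and deterministic configurations are allowed. A \emph{weak solution} of~\eqref{HE} is a function $\rho\in L^2((0,T)\times\TT^d;\RR_+^n)\cap C([0,T];H^{-1})$ that solves~\eqref{HE} in the sense of distributions and equals $\rho_0$ at time zero.

\subsection{The species-biased ZRP}

Let $\hat g$ be a one-species rate satisfying~\eqref{ell}, and let $w_1,w_2>0$. The \emph{species-biased ZRP} is the usual two-species ZRP in which species $j$ jumps at rate
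\begin{equation}\label{biased}
\hat g(k_1+k_2)\,\frac{w_jk_j}{w_1k_1+w_2k_2},\qquad j=1,2 ,
\end{equation}
with the convention $0/0=0$. Thus a site emits particles at rate $\hat g$ and selects the departing particle according to the weights. For $w_1=w_2$ this is the species-blind process of~\cite{DSZ}. For $w_1\ne w_2$, each rate depends on both species and~\eqref{compat} fails.

\subsection{The chemotaxis ZRP}\label{chemo}

Let $n=2$ and $\kappa=\mathrm{id}$. Species $1$ is the chemical, denoted by $\xi=\eta_1$, and species $2$ consists of the cells. Given $D>0$, $\alpha,\beta\ge0$ and a \emph{motility} $\gamma\colon\NN\to[\gamma_-,\gamma_+]\subset(0,\infty)$, we set
\[
g_1(k)=Dk_1,\qquad g_2(k)=k_2\gamma(k_1),\qquad c_1^+(k)=\alpha k_2,\qquad c_1^-(k)=\beta k_1,\qquad c_2^\pm=0 .
\]
Molecules perform independent random walks, are secreted by the cells, and decay. Each cell jumps at a rate set by the number of molecules at its site. Relation~\eqref{compat} fails unless $\gamma$ is constant.

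The macroscopic motility will be expressed through an operator on $L^2(P_v)$, where $P_v$ is the product Poisson law of $\xi$ with density $v>0$ and $E_v$ is its expectation. Let $-A$ be the generator of the molecules' random walks, and let $S=\sum_{e\sim0}(1-\tau_e)$. The $l$-th Wiener--It\^o chaos of $L^2(P_v)$ is the space of symmetric functions in $\ell^2((\ZZ^d)^l)$. In Fourier variables $\theta_1,\dots,\theta_l$, the operators $A$ and $S$ act on it as multiplication by $D\sum_j\epsilon(\theta_j)$ and $\epsilon(\sum_j\theta_j)$, where $\epsilon(\theta)=\sum_{e\sim0}(1-\cos\theta\cdot e)$.

We define $\cT$ to be zero on constants and, on the $l$-th chaos with $l\ge1$, to be multiplication by
\[
D\,\frac{\epsilon(\theta_1)+\dots+\epsilon(\theta_l)}{\epsilon(\theta_1+\dots+\theta_l)} .
\]
It is self-adjoint and non-negative, and its kernel consists of the constants. Local polynomials in $\xi$ correspond to finitely supported kernels. Hence, for $h,w\in L^2(P_v)$, the function $h$ lies in the domain of $\cT$ with $\cT h=w$ if and only if
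\begin{equation}\label{Tchar}
E_v[w]=0\quad\text{and}\quad E_v[h\,A\varphi]=E_v[w\,S\varphi]\ \text{ for all local polynomials }\varphi .
\end{equation}

\section{Main Results}\label{Results}

The first result provides the family of measures that takes the place of the grand canonical ensemble.

\begin{theorem}[Equilibrium states]\label{Eq}
Assume~\eqref{tri} and~\eqref{ell}.
\begin{enumerate}
\item[(i)] For every $\rho\in\RR_+^n$ there is exactly one pure equilibrium state $\nu_\rho$ of density $\rho$. Every equilibrium state is a mixture of the $\nu_\rho$.
\item[(ii)] The map $\rho\mapsto\nu_\rho$ is weakly continuous, with locally bounded second moments.
\item[(iii)] If $\rho_{<i}=\rho'_{<i}$ and $\rho_i\le\rho_i'$, then $\nu_\rho$ and $\nu_{\rho'}$ have a coupling under which $\eta_{<i}=\eta'_{<i}$ and $\eta_i\le\eta_i'$.
\item[(iv)] Let $\mu_N$ be a translation invariant stationary law of $L$ on $\TT_N^d$ with $K_N\in\NN^n$ particles. If $K_N/N^d\to\rho$, then $\mu_N\to\nu_\rho$ weakly.
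\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{pfEq}. We can now define
\[
\Phi(\rho)=E_{\nu_\rho}[g(\eta(0))],\qquad F(\rho)=E_{\nu_\rho}[f(\eta(0))] .
\]
Both functions have at most linear growth, and they are continuous by (ii). By (iii) and~\eqref{ell}, $\Phi_i$ depends only on $\rho_{\le i}$, and
\begin{equation}\label{mono}
g_*(\rho_i'-\rho_i)\le\Phi_i(\rho')-\Phi_i(\rho)\le g^*(\rho_i'-\rho_i)\qquad\text{if }\rho_{<i}=\rho'_{<i},\ \rho_i\le\rho_i' .
\end{equation}

\begin{theorem}[Hydrodynamic limit]\label{HL}
Assume~\eqref{tri} and~\eqref{ell}. Let $T>0$, and let the initial laws be associated with $\rho_0\in L^2(\TT^d;\RR_+^n)$.
\begin{enumerate}
\item[(i)] The laws of $(\pi^N,\Xi^N)$ are tight. Under every limit law there is almost surely a weak solution $\rho$ of~\eqref{HE} such that
\begin{equation}\label{limit}
\pi_t=\rho_t\ \text{ for all }t\in[0,T],\qquad \Xi=dt\,dx\,\nu_{\rho(t,x)}(d\eta).
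\end{equation}
\item[(ii)] Suppose that each $f_i$ depends only on $k_{\le i}$ and is Lipschitz in $k_i$, uniformly in $k_{<i}$. This includes the conservative case $R=0$. Then the weak solution is unique, and $(\pi^N,\Xi^N)$ converges in probability to~\eqref{limit}.
\end{enumerate}
\end{theorem}

The theorem is proved in Subsection~\ref{pfHL}. The second identity in~\eqref{limit} says that local equilibrium is created by the dynamics. The limit path is continuous, so the convergence of $\pi^N$ in (ii) is uniform in time.

We turn to chemotaxis. Part (ii) of Theorem~\ref{HL} does not apply here, because the production of the chemical depends on the cells. We first identify $\Phi$.

\begin{theorem}[Effective motility]\label{Mot}
For the chemotaxis ZRP we have $\Phi(v,u)=(Dv,\bg(v)u)$, where $\bg(0)=\gamma(0)$ and, for $v>0$,
\begin{equation}\label{var}
\bg(v)=\min\Big\{\|\cT^{1/2}\omega\|_{L^2(P_v)}^2+E_v\big[\gamma(\xi(0))\,\omega^2\big]\ :\ E_v[\omega]=1\Big\}\in[\gamma_-,\gamma_+].
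\end{equation}
This function has the following properties.
\begin{enumerate}
\item[(i)] If $\gamma$ is not constant and $v>0$, then $E_v[1/\gamma(\xi(0))]^{-1}<\bg(v)<E_v[\gamma(\xi(0))]$.
\item[(ii)] If $\gamma$ is non-increasing, or strictly decreasing, then so is $\bg$.
\item[(iii)] Suppose that, for some $\Lambda<\infty$,
\begin{equation}\label{sqrtLip}
|\gamma(k)-\gamma(l)|\le\Lambda|\sqrt k-\sqrt l|\qquad\text{for all }k,l\in\NN .
\end{equation}
Then $|\bg(v')-\bg(v)|\le\Lambda(\gamma_+/\gamma_-)^2\,(v'-v)/\sqrt{v'}$ for $0\le v<v'$.
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{pfMot}. The upper bound in (i) is the coefficient that a mean-field closure would predict, so that closure is wrong for every non-constant motility. By (ii), a decreasing motility produces attraction, with sensitivity $-\bg'\ge0$. Condition~\eqref{sqrtLip} holds whenever $\sqrt k\,|\gamma(k+1)-\gamma(k)|$ is bounded.

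\begin{theorem}[Derivation of the PKS system]\label{KS}
Consider the chemotaxis ZRP in any dimension, with a motility satisfying~\eqref{sqrtLip}. Let $v_0$ be strictly positive and H\"older continuous, let $0\le u_0\in L^\infty(\TT^d)$, and let the initial laws be associated with $(v_0,u_0)$. Then, for every $T>0$, the system~\eqref{PKS} has exactly one weak solution $\rho=(v,u)$. The function $u$ is bounded and $v$ is H\"older continuous. The pair $(\pi^N,\Xi^N)$ converges in probability to~\eqref{limit}.
\end{theorem}

This is proved in Subsection~\ref{pfKS}. The ratio $\gamma_+/\gamma_-$ and the parameters $D,\alpha,\beta$ are arbitrary, so the theorem includes the regime of chemotactic instability. Indeed, linearise~\eqref{PKS} at a constant state with $\alpha u=\beta v$. The lowest non-constant mode grows if $\beta\,(v\bg)'<-4\pi^2D\bg$. Now take $\gamma=1$ on $\{0,\dots,K\}$ and $\gamma=1/5$ elsewhere. For large $K$, Theorem~\ref{Mot}(i) shows that $v\bg(v)$ is larger at $K/2$ than at $2K$. Hence $(v\bg)'<0$ somewhere, and the corresponding state is linearly unstable for large $\beta$.

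Finally, Theorem~\ref{HL} applies to the species-biased process, as shown in Subsection~\ref{pfCor}.

\begin{cor}\label{Bias}
Let $\hat\Phi$ be the mean jump rate of the one-species ZRP with rate $\hat g$. For all $w_1,w_2>0$ there is a continuous function $\Psi$ with the following property. If the initial laws of the species-biased ZRP are associated with $\rho_0\in L^2(\TT^d;\RR_+^2)$, then for every $T$ its empirical density converges in probability to the unique weak solution of
\[
\pd_t(\rho_1+\rho_2)=\Delta\hat\Phi(\rho_1+\rho_2),\qquad \pd_t\rho_1=\Delta\Psi(\rho_1,\rho_2).
\]
\end{cor}

\section{Proofs}\label{Proofs}

\subsection{Proof of Theorem~\protect\ref{Eq}}\label{pfEq}

If $\varphi$ is a bounded cylinder function, then $|L\varphi|\le C\|\varphi\|_\infty\sum_{x\in V}|\eta(x)|$ for a finite set $V$. Consequently,~\eqref{inv} passes to weak limits along which the second moments stay bounded. By dominated convergence, it also suffices to check~\eqref{inv} for the countably many indicators of local configurations.

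\begin{lemma}\label{decomp}
Let $\mu$ be an equilibrium state and let $m$ be the law of $\bar\eta$ under $\mu$. For $m$-almost every $r$, the conditional law $\mu(\,\cdot\mid\bar\eta=r)$ is a pure equilibrium state of density $r$.
\end{lemma}

\begin{proof}
Only~\eqref{inv} needs an argument. Let $\varphi$ be a bounded cylinder function and $h\in C_c^1(\RR^n)$. For large $\ell$, no jump changes both $\varphi$ and $\eta^\ell$, so that
\[
L\big(\varphi\,h(\eta^\ell)\big)=h(\eta^\ell)\,L\varphi+\varphi\,Lh(\eta^\ell).
\]
Only $O(\ell^{d-1})$ bonds contribute to $Lh(\eta^\ell)$, and a jump across one of them changes $h(\eta^\ell)$ by $O(\ell^{-d})$. Thus $E_\mu|Lh(\eta^\ell)|=O(1/\ell)$. Letting $\ell\to\infty$ gives $E_\mu[h(\bar\eta)L\varphi]=0$, which proves the claim.
\end{proof}

\begin{lemma}\label{second}
If $\mu$ is a pure equilibrium state of density $\rho$, then
\begin{equation}\label{ident}
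E_\mu\big[\eta_i(0)\,g_i(\eta(0))\big]=(\rho_i+1)\,E_\mu\big[g_i(\eta(0))\big].
\end{equation}
For the measures $\mu_N$ of Theorem~\ref{Eq}(iv), the same holds with $\rho_i$ replaced by $(K_{N,i}-1)/N^d$.
\end{lemma}

\begin{proof}
Put $\phi=E_\mu[g_i(\eta(0))]$ and $c(x)=E_\mu[g_i(\eta(0))\,\eta_i(x)]$. We apply~\eqref{inv} to $\eta_i(0)\eta_i(x)$. This is justified by truncating both factors, since the generator applied to the truncated function is dominated by a quadratic function of finitely many occupation numbers.

Let $\Delta_1$ be the lattice Laplacian. The drift of $\eta_i(y)$ is $\Delta_1[g_i(\eta(\cdot))](y)$. The mean rate of covariation of $\eta_i(0)$ and $\eta_i(x)$ is $4d\phi$ if $x=0$, is $-2\phi$ if $x\sim0$, and vanishes otherwise. It therefore equals $-2\phi\,\Delta_1\1_0(x)$. By translation invariance, it follows that
\[
x\mapsto c(x)+c(-x)-2\phi\,\1_0(x)
\]
is harmonic. This function is bounded, hence constant. Averaging over large boxes shows that the constant is $2\rho_i\phi$. On the torus, averaging over all sites gives $2\phi(K_{N,i}-1)/N^d$. Evaluating at $x=0$ proves the lemma.
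\end{proof}

Let $\bar L$ be the generator acting on pairs $(\eta,\eta')$ in which both configurations use the same bond and the same mark in~\eqref{gen}.

\begin{lemma}\label{couple}
Any two equilibrium states $\mu,\mu'$ have a translation invariant coupling $\bar\mu$ such that $E_{\bar\mu}[\bar L\varphi]=0$ for all bounded cylinder functions $\varphi$ of $(\eta,\eta')$.
\end{lemma}

\begin{proof}
Let $V$ be a finite box and let $\mu_V$ be the marginal of $\mu$ on $V$. We define a Markov chain on the countable support of $\mu_V$. Jumps that start in $V$ occur as in~\eqref{gen}, and particles that leave $V$ are discarded. Arrivals from outside occur at the $\mu$-conditional expectation of their rate, given the configuration in $V$. Let $Q$ be the rate matrix and $q$ the total jump rate.

By~\eqref{inv}, no transition leaves the support of $\mu_V$, and $\mu_VQ=0$. Moreover $\int q\,d\mu_V<\infty$. Hence $q\mu_V$ is a finite invariant measure of the jump chain, and every state with $q>0$ is recurrent. So the chain does not explode, and $\mu_V$ is stationary for it~\cite[Sections 2.7 and 3.5]{Nor}. The same construction applies to $\mu'$.

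Start the two chains from $\mu_V\otimes\mu_V'$. Use common marks for the jumps that start in $V$, and let the arrivals be independent. The law of the pair is a coupling of $\mu_V$ and $\mu'_V$ at all times. Its time averages are therefore tight, and we let $\bar\mu_V$ be a limit point. By Dynkin's formula, $E_{\bar\mu_V}[\bar L\varphi]=0$ whenever $\varphi$ is bounded and depends only on sites whose neighbours all lie in $V$.

Finally, extend configurations by zero outside $V$, average $\bar\mu_V$ over the shifts $\tau_x$ with $x\in V$, and let $V\uparrow\ZZ^d$. The second moments stay bounded, and the proportion of sites near the boundary of $V$ tends to zero. Any weak limit point has the required properties.
\end{proof}

\begin{lemma}\label{order}
Let $\mu,\mu'$ be pure equilibrium states with densities satisfying $\rho_{<i}=\rho'_{<i}$ and $\rho_i\le\rho'_i$. Then $\eta_{<i}=\eta'_{<i}$ and $\eta_i\le\eta_i'$ almost surely under the coupling of Lemma~\ref{couple}.
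\end{lemma}

\begin{proof}
We argue by induction. Let $j\le i$, and suppose that $\eta_{<j}=\eta'_{<j}$ almost surely. Put
\[
\delta=\eta_j-\eta_j',\qquad q(x)=|g_j(\eta(x))-g_j(\eta'(x))| .
\]
By~\eqref{tri} and~\eqref{ell}, the difference in the definition of $q(x)$ has the sign of $\delta(x)$, and $g_*|\delta(x)|\le q(x)\le g^*|\delta(x)|$. So $\delta$ changes in only one way: at rate $q(x)$, a unit with the sign of $\delta(x)$ moves from $x$ to a given neighbour. Consequently
\[
\bar L|\delta(0)|=-2d\,q(0)+\sum_{y\sim0}q(y)\big(1-2\cdot\1\{\delta(0)\delta(y)<0\}\big).
\]
By truncation, this has mean zero. Translation invariance then shows that, almost surely, $\delta$ does not take opposite signs at neighbouring sites.

Suppose that opposite signs are excluded at lattice distance $l\ge1$, and let $x,z$ be at distance $l+1$. Choose $y\sim x$ at distance $l$ from $z$. The event $G=\{\delta(y)>0>\delta(z)\}$ is null, so $E_{\bar\mu}[\bar L\1_G]$ is the mean rate of entering $G$. Keeping only the moves from $x$ to $y$, we get
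\[
0=E_{\bar\mu}[\bar L\1_G]\ge E_{\bar\mu}\big[q(x)\,\1\{\delta(x)>0,\ \delta(y)\ge0,\ \delta(z)<0\}\big].
\]
The condition $\delta(y)\ge0$ follows almost surely from $\delta(x)>0$. Thus opposite signs are also excluded at distance $l+1$, and hence at all distances.

It follows that, almost surely, either $\delta\le0$ everywhere or the shift invariant event $G'=\{\delta\ge0\text{ everywhere}\}$ occurs. Both marginals are pure, so the ergodic theorem gives
\[
E_{\bar\mu}[\delta(0)^+]=E_{\bar\mu}[\delta(0)\1_{G'}]=(\rho_j-\rho_j')\,\bar\mu(G')\le0 .
\]
Therefore $\eta_j\le\eta_j'$. If $\rho_j=\rho_j'$, the two sides have equal means and so $\eta_j=\eta_j'$. This completes the induction.
\end{proof}

Let $\mathcal R$ be the set of densities for which a pure equilibrium state exists. By Lemma~\ref{order}, this state is unique. We call it $\nu_r$, and we note that (iii) and~\eqref{mono} hold on $\mathcal R$. By Lemma~\ref{decomp}, every equilibrium state has the form $\int\nu_r\,m(dr)$, with $m$ carried by $\mathcal R$ and of finite second moment. If $r_{<i}$ is constant under $m$, then~\eqref{mono} gives
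\begin{equation}\label{cov}
\operatorname{Cov}_m(r_i,\Phi_i(r))=\frac12\iint(r_i-r_i')\big(\Phi_i(r)-\Phi_i(r')\big)\,m(dr)\,m(dr')\ge g_*\operatorname{Var}_m(r_i).
\end{equation}

Now fix $\rho\in\RR_+^n$. Consider either a sequence $\mu_N$ as in (iv), or a sequence $\nu_{\rho^N}$ with $\rho^N\in\mathcal R$ and $\rho^N\to\rho$. By Lemma~\ref{second} and~\eqref{ell}, the second moments along the sequence are bounded. So the sequence is tight, and any limit point $\mu=\int\nu_r\,m(dr)$ is an equilibrium state with mean $\rho$. Applying~\eqref{ident} to each $\nu_r$, and then Fatou's lemma along the sequence, we obtain
\[
\int(r_i+1)\Phi_i(r)\,m(dr)=E_\mu[\eta_i(0)g_i(\eta(0))]\le(\rho_i+1)\int\Phi_i(r)\,m(dr).
\]
In other words, $\operatorname{Cov}_m(r_i,\Phi_i(r))\le0$ for every $i$. Using~\eqref{cov} for $i=1,\dots,n$ in turn, we find $m=\delta_\rho$. Hence $\rho\in\mathcal R$ and $\mu=\nu_\rho$.

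Measures $\mu_N$ as in (iv) exist for every $\rho$, because the state space with $K_N$ particles is finite and a stationary law can be averaged over shifts. So $\mathcal R=\RR_+^n$, and (i)--(iv) follow. \qed

\subsection{Proof of Theorem~\protect\ref{HL}}\label{pfHL}

For a function $z$ on $\TT_N^d$, let $\ls z\rs=N^{-d}\sum_xz(x)$ and $\hat z(p)=\ls z\,e^{-2\pi\mathrm ip\cdot x/N}\rs$. The eigenvalues of $-N^2\Delta_1$ are
\[
\lambda_N(p)=4N^2\sum_{j=1}^d\sin^2(\pi p_j/N)\ge16\,p\cdot p,\qquad p\in\ZZ^d\cap(-N/2,N/2]^d .
\]
Summing over these $p$, we define
\[
(z,z')_{-1}=\sum_p\frac{\hat z(p)\,\overline{\hat z'(p)}}{1\vee\lambda_N(p)},\qquad\|z\|_{-1}^2=(z,z)_{-1}\le\ls z^2\rs .
\]
We use the same notation on $\TT^d$, with integrals in place of averages and with the eigenvalues $4\pi^2p\cdot p$. Suppose that $z,\psi,\phi\in L^2((0,T)\times\TT^d)$ satisfy $\pd_tz=\Delta\psi+\phi$, with $z_0\in L^2$. Summing over the Fourier modes shows that $z\in C([0,T];H^{-1})$ and
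\begin{equation}\label{macroE}
\|z_t\|_{-1}^2+2\int_0^t\ls z\psi\rs=\|z_0\|_{-1}^2+2\int_0^t\big\{\ls z\rs\ls\psi\rs+(z,\phi)_{-1}\big\}.
\end{equation}
Below, $g$ and $f$ also stand for the functions $x\mapsto g(\eta_t(x))$ and $x\mapsto f(\eta_t(x))$.

\medskip\noindent\emph{Step 1: a priori bounds.} For each fixed $p$,
\begin{equation}\label{modes}
\hat\eta_t(p)=\hat\eta_0(p)+\int_0^t\big\{-\lambda_N(p)\hat g(p)+\hat f(p)\big\}+M_t(p),
\end{equation}
where $M(p)$ is a martingale. Taking $p=0$ and using Gronwall's inequality gives $\sup_{t\le T}\EE\ls|\eta_t|\rs\le C$. A jump of a particle changes $\hat\eta(p)$ by $O(N^{-d-1})$, and a birth or death changes it by $N^{-d}$. Therefore
\[
\EE\sup_{t\le T}|M_t(p)|^2\le C_pN^{-d}.
\]
Let $W_N=1+\sup_{t\le T}\ls|\eta_t|\rs$. Gronwall's inequality, now applied pathwise, gives
\[
W_N\le C\big(1+\ls|\eta_0|\rs+\sup_t|M_t(0)|\big).
\]
By~\eqref{init}, the right-hand side converges in $L^2$. So the variables $W_N^2$ are uniformly integrable.

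Next we compute the evolution of $\|\eta_i\|_{-1}^2$. In Fourier variables one finds
\[
N^2\sum_{y\sim x}\|\1_y-\1_x\|_{-1}^2=2N^{-d}(1-N^{-d}),\qquad
\|\1_x\|_{-1}^2=N^{-2d}\sum_p\frac1{1\vee\lambda_N(p)}=o(N^{-d}).
\]
The It\^o correction is thus $2\ls g_i\rs$ up to a term whose mean vanishes as $N\to\infty$. Since $(\eta_i,N^2\Delta_1g_i)_{-1}=-\ls\eta_ig_i\rs+\ls\eta_i\rs\ls g_i\rs$, we obtain, uniformly in $t\le T$,
\begin{equation}\label{microE}
\begin{split}
\EE\|\eta_{i,t}\|_{-1}^2&+2\,\EE\int_0^t\ls(\eta_i-1)g_i\rs\\
&=\EE\|\eta_{i,0}\|_{-1}^2+2\,\EE\int_0^t\big\{\ls\eta_i\rs\ls g_i\rs+(\eta_i,f_i)_{-1}\big\}+o(1).
\end{split}
\end{equation}
We have $\ls\eta_ig_i\rs\ge g_*\ls\eta_i^2\rs$ and $|(\eta_i,f_i)_{-1}|\le C\|\eta_i\|_{-1}\ls1+|\eta|^2\rs^{1/2}$. Summing over $i$ and using the inequalities of Young and Gronwall, we conclude that
\begin{equation}\label{L2}
\sup_N\EE\int_0^T\ls|\eta_t|^2\rs\,dt<\infty .
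\end{equation}

\medskip\noindent\emph{Step 2: limit points.} In~\eqref{modes}, the integrand is bounded by $C_pW_N$ and the martingale vanishes in the limit. Hence each Fourier coefficient of $\pi^N$ is tight, with continuous limits. The total mass is bounded by $W_N$, so $\pi^N$ is tight. The random variables $\Xi^N$ and $\Xi^N(|\eta(0)|^2)$ are tight by~\eqref{L2}.

Pass to a subsequence along which these three objects converge jointly in law. By Skorohod's representation theorem, we may assume that they converge almost surely. Let $\pi$ and $\Xi$ be the first two limits. Then $\Xi^N(|\eta(0)|^2)$ is almost surely bounded in $N$. It follows that, almost surely, $\Xi^N(G)\to\Xi(G)$ for every continuous $G$ that grows at most linearly in finitely many occupation numbers. Also $\EE\,\Xi(|\eta(0)|^2)<\infty$. We disintegrate $\Xi=dt\,dx\,\mu_{t,x}(d\eta)$.

Let $H\in C^1_c((0,T)\times\TT^d)$ and let $\varphi$ be a bounded cylinder function. Summation by parts gives $\Xi^N(H(\tau_e\varphi-\varphi))=O(1/N)$ for $e\sim0$. Next, apply Dynkin's formula to
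\[
N^{-d}\sum_xH(t,x/N)\varphi(\tau_x\eta_t).
\]
The contribution of $N^2L$ is $N^2\,\Xi^N(H\,L\varphi)$. The contributions of $\pd_t$ and $R$ are bounded in $L^1$, and the martingale has variance $O(N^{2-d})$. So $\EE|\Xi^N(H\,L\varphi)|=O(1/N)$.

Using countably many $H$ and $\varphi$, we see that almost surely $\mu_{t,x}$ is an equilibrium state for almost every $(t,x)$. By Theorem~\ref{Eq},
\[
\mu_{t,x}=\int\nu_r\,m_{t,x}(dr).
\]
Let $\rho$, $\tilde\Phi$ and $\tilde F$ be the $m_{t,x}$-averages of $r$, $\Phi(r)$ and $F(r)$. These random functions of $(t,x)$ have finite expected squared $L^2$ norms. Passing to the limit in~\eqref{modes} shows that $\pi_t=\rho_t$, where we take the version of $\rho$ that is continuous in time, and that
\begin{equation}\label{open}
\pd_t\rho=\Delta\tilde\Phi+\tilde F,\qquad\rho|_{t=0}=\rho_0 .
\end{equation}

\medskip\noindent\emph{Step 3: closing the equation.} We let $N\to\infty$ in~\eqref{microE} with $t=T$, beginning with the right-hand side. By~\eqref{init}, each mode of $\eta_0$ converges in $L^2$, and the modes with $|p|>P$ contribute $O(P^{-2})$. So the first term tends to $\|\rho_{0,i}\|_{-1}^2$.

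In the term $\EE\int(\eta_i,f_i)_{-1}$, the modes with $|p|>P$ contribute $O(P^{-2})$ by~\eqref{L2}. The same is true of $\EE\int(\rho_i,\tilde F_i)_{-1}$. For fixed $p$, almost surely, $\hat\eta_i(p)$ converges uniformly in time to a continuous function, while $\hat f_i(p)\,dt$ converges weakly with bounded total variation. The time integral of their product therefore converges almost surely. It is bounded by $CW_N^2$, so its expectation converges too. The term $\ls\eta_i\rs\ls g_i\rs$ is treated in the same way. Thus the right-hand side of~\eqref{microE} tends to
\[
\|\rho_{0,i}\|_{-1}^2+2\,\EE\int_0^T\big\{\ls\rho_i\rs\ls\tilde\Phi_i\rs+(\rho_i,\tilde F_i)_{-1}\big\}.
\]
By~\eqref{macroE} and~\eqref{open}, this equals $\EE\|\rho_{i,T}\|_{-1}^2+2\,\EE\int_0^T\ls\rho_i\tilde\Phi_i\rs$.

On the left-hand side of~\eqref{microE}, both $\|\eta_{i,T}\|_{-1}^2$ and $(\eta_i-1)g_i$ are non-negative. Fatou's lemma bounds the lower limit from below by
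\[
\EE\|\rho_{i,T}\|_{-1}^2+2\,\EE\,\Xi\big((\eta_i(0)-1)\,g_i(\eta(0))\big).
\]
By Lemma~\ref{second}, the mean of $(\eta_i(0)-1)g_i(\eta(0))$ under $\nu_r$ is exactly $r_i\Phi_i(r)$. Comparing the two sides gives
\[
\EE\int_0^T\!\!\int_{\TT^d}\operatorname{Cov}_{m_{t,x}}\big(r_i,\Phi_i(r)\big)\,dx\,dt\le0,\qquad i=1,\dots,n .
\]
We now use~\eqref{cov} for $i=1,\dots,n$ in turn. It shows that, almost surely, $m_{t,x}=\delta_{\rho(t,x)}$ for almost every $(t,x)$. Hence $\tilde\Phi=\Phi(\rho)$ and $\tilde F=F(\rho)$, which proves (i).

\medskip\noindent\emph{Step 4: uniqueness.} Under the hypothesis of (ii), Theorem~\ref{Eq}(iii) shows that $F_i$ depends only on $\rho_{\le i}$ and is uniformly Lipschitz in $\rho_i$. Let $\rho,\rho'$ be weak solutions with the same initial value, and suppose that $\rho_{<i}=\rho'_{<i}$. For $z=\rho_i-\rho'_i$, the relations~\eqref{macroE} and~\eqref{mono} give
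\[
\|z_t\|_{-1}^2+2g_*\int_0^t\|z\|_{L^2}^2\le C\int_0^t\|z\|_{-1}\|z\|_{L^2}.
\]
By the inequalities of Young and Gronwall, $z=0$. Induction on $i$ yields uniqueness. The limit law is then unique and deterministic, so the whole sequence converges in probability. \qed

\subsection{Proof of Theorem~\protect\ref{Mot}}\label{pfMot}

Clearly $\Phi_1=Dv$. If $v=0$, then $\xi=0$ almost surely and $\Phi_2=\gamma(0)u$. Let $v>0$. Under $\nu_{(v,u)}$, the law of $\xi$ is a pure equilibrium state for independent random walks. By the uniqueness in Theorem~\ref{Eq} for $n=1$, this law is $P_v$. Put
\[
a=\gamma(\xi(0)),\qquad\omega_u=E_{\nu_{(v,u)}}[\eta_2(0)\mid\xi]\in L^2(P_v).
\]
Then $E_v[\omega_u]=u$ and $E_v[a\omega_u]=\Phi_2(v,u)$.

For a local polynomial $\varphi(\xi)$ we have
\[
L\big(\eta_2(0)\varphi\big)=-\eta_2(0)A\varphi+\varphi\sum_{y\sim0}\big\{g_2(\eta(y))-g_2(\eta(0))\big\}.
\]
This has mean zero by~\eqref{inv} and truncation, since $\eta_2$ has second moments and $\xi$ has all moments. Conditioning on $\xi$ gives $E_v[\omega_uA\varphi]=-E_v[a\omega_u\,S\varphi]$. Since $E_v[S\varphi]=0$, the characterisation~\eqref{Tchar} applies with $w=\Phi_2(v,u)-a\omega_u$. We obtain
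\[
(\cT+a)\,\omega_u=\Phi_2(v,u).
\]
The operator $\cT+a$ is self-adjoint and bounded below by $\gamma_-$. So $h=(\cT+a)^{-1}1$ is well defined, with $\|h\|_{L^2}\le1/\gamma_-$, and $\omega_u=\Phi_2(v,u)\,h$. Taking expectations gives
\[
\Phi_2(v,u)=\bg(v)u,\qquad\text{where }\ \bg(v)=1/E_v[h].
\]

Let $\mathcal E$ be the quadratic form of $\cT+a$. If $E_v[\omega]=1$, then $1=\mathcal E(h,\omega)^2\le E_v[h]\,\mathcal E(\omega,\omega)$. Equality holds only for $\omega=\bg(v)h$. This proves the variational formula~\eqref{var} and identifies its unique minimiser.

\medskip\noindent\emph{Proof of (i).} The choice $\omega=1$ gives $\bg(v)\le E_v[a]$. Equality would force $h$ to be constant, and then $a$ would be constant. On the other hand, every $\omega$ with mean one satisfies $E_v[a\omega^2]\ge1/E_v[1/a]$, with equality only if $\omega$ is proportional to $1/a$. So $\bg(v)\ge1/E_v[1/a]$. Equality would force $1/a$ to lie in the kernel of $\cT$, and again $a$ would be constant. The non-strict bounds also show that $\bg(v)\in[\gamma_-,\gamma_+]$.

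\medskip\noindent\emph{Proof of (ii) and (iii).} Let $v'=v+\ee$ with $\ee>0$. We realise $P_{v'}$ as the law of $\zeta=\xi+\xi'$, where $(\xi,\xi')$ has law $P_v\otimes P_\ee$, and we write $E$ for this expectation. The construction of Subsection~\ref{chemo} applies equally to molecules of two colours. It gives a self-adjoint operator on $L^2(P_v\otimes P_\ee)$, which we still call $\cT$.

The maps $\varphi\mapsto\varphi(\xi)$ and $\varphi\mapsto\varphi(\zeta)$ are isometries into this space. They intertwine the operators $A$ and $S$ with their two-colour versions, and hence they also intertwine $\cT$. With $a'=\gamma(\zeta(0))$, we therefore have, on the same space,
\[
(\cT+a)h=1,\qquad(\cT+a')h'=1 .
\]
Here $h$ is a function of $\xi$ with mean $1/\bg(v)$, and $h'$ is a function of $\zeta$ with mean $1/\bg(v')$.

Using $\omega=\bg(v)h$ as a test function for the form of $\cT+a'$, we get
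\[
\bg(v')\le\bg(v)-E\big[(a-a')\,\omega^2\big].
\]
If $\gamma$ is non-increasing, then $a\ge a'$. If it is strictly decreasing, then $E[a-a'\mid\xi]>0$. This proves (ii) on $(0,\infty)$. It extends to $v=0$ because $\Phi$ is continuous.

For (iii), the symmetry of $\cT$ yields
\[
\frac1{\bg(v')}-\frac1{\bg(v)}=E\big[(a-a')\,h\,h'\big].
\]
By~\eqref{sqrtLip} we have $|a-a'|\le\Lambda\,\xi'(0)/\sqrt{\zeta(0)}$, with the convention $0/0=0$. The variable $\xi'(0)$ is independent of $\xi$ and has mean $\ee$. Given $\zeta$, it is binomial with parameters $\zeta(0)$ and $\ee/v'$. The Cauchy--Schwarz inequality therefore gives
\[
\big|E[(a-a')hh']\big|\le\Lambda\,E\big[h^2\xi'(0)\big]^{1/2}\,E\Big[h'^2\,\frac{\xi'(0)}{\zeta(0)}\Big]^{1/2}\le\frac{\Lambda}{\gamma_-^2}\,\frac{\ee}{\sqrt{v'}} .
\]
Multiplying by $\bg(v)\bg(v')\le\gamma_+^2$ proves (iii) for $v>0$. The case $v=0$ follows by continuity. \qed

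\subsection{Proof of Theorem~\protect\ref{KS}}\label{pfKS}

By Theorem~\ref{Mot}, the hydrodynamic equation~\eqref{HE} of the chemotaxis ZRP is~\eqref{PKS}. Theorem~\ref{HL}(i) provides a weak solution. It remains to prove that every weak solution $(v,u)$ has the stated regularity, and that there is only one.

The regularity argument uses the potential $(1-\Delta)^{-1}u$, as in the work on~\eqref{PKS} with smooth motilities~\cite{FJ,FSe}. H\"older estimates for such potentials are also used in~\cite{BDD}. We need two classical facts about a coefficient $a$ with $\gamma_-\le a\le\gamma_+$.
\begin{enumerate}
\item[(a)] If $w\in W^{2,1}_{d+1}$, then $w$ satisfies an interior H\"older estimate in terms of $\|w\|_\infty$ and $\|\pd_tw-a\Delta w\|_\infty$. The exponent and the constant do not depend on the regularity of $a$. This is the Krylov--Safonov theorem~\cite[Chapter VII]{Lie}.
\item[(b)] If $a$ is H\"older continuous, then $\pd_t+a\Delta$ has a non-negative fundamental solution with a Gaussian upper bound~\cite[Chapters 1 and 2]{Fri}. By duality, the equation $\pd_tu=\Delta(au)$ with $0\le u_0\in L^\infty$ has a bounded non-negative solution.
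\end{enumerate}

Put $a=\bg(v)$, which for now is only measurable. Choose smooth functions $a_l$, with values in $[\gamma_-,\gamma_+]$, that converge to $a$ almost everywhere. Let $u_l$ be the solution given by (b) for $a_l$. The difference $u_l-u$ has mean zero, so~\eqref{macroE} gives
\begin{equation}\label{dual}
\gamma_-\|u_l-u\|_{L^2((0,T)\times\TT^d)}\le\|(a_l-a)u\|_{L^2((0,T)\times\TT^d)}\to0 .
\end{equation}
The function $w_l=(1-\Delta)^{-1}u_l\ge0$ belongs to $W^{2,1}_p$ for all $p<\infty$, and
\[
\pd_tw_l=-a_lu_l+(1-\Delta)^{-1}(a_lu_l).
\]
Since $(1-\Delta)^{-1}$ preserves positivity, the last term lies between $0$ and $\gamma_+w_l$. Hence $w_l\le e^{\gamma_+T}\|u_0\|_\infty$. Substituting $u_l=w_l-\Delta w_l$, we also get
\[
|\pd_tw_l-a_l\Delta w_l|\le\gamma_+w_l .
\]
Extend $w_l$ and $a_l$ to negative times by their initial values. Then $\pd_tw_l-a_l\Delta w_l$ remains uniformly bounded, because $\Delta w_l(0)=w_l(0)-u_0$. By (a), the $w_l$ are uniformly H\"older continuous on $[0,T]\times\TT^d$. By~\eqref{dual}, the same holds for $w=(1-\Delta)^{-1}u$.

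The function $z=(1-\Delta)^{-1}v$ solves $\pd_tz=D\Delta z-\beta z+\alpha w$, and $z(0)\in C^{2+\vartheta}$ for some $\vartheta>0$. Schauder's estimates for the heat equation show that $v=z-\Delta z$ is H\"older continuous. Since $u\ge0$, we also have $v\ge v_-:=e^{-\beta T}\min v_0>0$. By Theorem~\ref{Mot}(iii), $a=\bg(v)$ is H\"older continuous. We may now take $a_l=a$ in~\eqref{dual}. This shows that $u$ coincides with the solution given by (b), and so $u$ is bounded.

Let $(v',u')$ be another weak solution with the same initial value, and put $z_1=v'-v$ and $z_2=u'-u$. Theorem~\ref{Mot}(iii) and the bound $v\ge v_-$ give $|\bg(v')-\bg(v)|\le C|z_1|$. Since $u$ is bounded,
\[
z_2\big(\bg(v')u'-\bg(v)u\big)=\bg(v')z_2^2+z_2\,u\big(\bg(v')-\bg(v)\big)\ge-Cz_1^2 .
\]
The function $z_2$ has mean zero. Thus~\eqref{macroE} yields
\begin{align*}
\|z_{2,t}\|_{-1}^2&\le C\int_0^t\|z_1\|_{L^2}^2,\\
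\|z_{1,t}\|_{-1}^2+2D\int_0^t\|z_1\|_{L^2}^2&\le C\int_0^t\big(\|z_1\|_{-1}^2+\|z_2\|_{-1}^2\big).
\end{align*}
Add a small multiple of the first inequality to the second. Gronwall's inequality then gives $z_1=z_2=0$. So the weak solution is unique, and Theorem~\ref{HL}(i) implies convergence in probability. \qed

\subsection{Proof of Corollary~\protect\ref{Bias}}\label{pfCor}

We use the coordinates $(s,k)=(k_1+k_2,k_1)$ and a single clock, $\kappa\equiv1$. Define $g_1(s,k)=\hat g(s)$ and
\[
g_2(s,k)=
\begin{cases}
\hat g(s)\,\dfrac{w_1k}{w_1k+w_2(s-k)},&k\le s,\\[2mm]
\hat g(s)+k-s,&k>s .
\end{cases}
\]
Then~\eqref{tri} holds. Let $\varrho=\max(w_1/w_2,w_2/w_1)$. For $s\ge1$ and $0\le k\le s$, the derivative of the fraction with respect to $k$ is
\[
\frac{w_1w_2\,s}{(w_1k+w_2(s-k))^2}\in\Big[\frac1{\varrho s},\frac{\varrho}s\Big].
\]
Since $\hat g(s)/s$ is bounded above and below,~\eqref{ell} also holds, with suitable constants.

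On the set $\{k\le s\}$ we have $g_2\le g_1$. A mark in $(0,g_2]$ moves one unit of both coordinates, that is, a particle of species $1$. A mark in $(g_2,g_1]$ moves one unit of $s$ only, that is, a particle of species $2$. So this set is preserved, and on it~\eqref{gen} generates the process with rates~\eqref{biased}.

The one-species product measures are pure equilibrium states, so $\Phi_1=\hat\Phi$ by the uniqueness in Theorem~\ref{Eq}. The corollary now follows from Theorem~\ref{HL}(ii), with $\Psi(\rho_1,\rho_2)=\Phi_2(\rho_1+\rho_2,\rho_1)$. \qed

\end{document}
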